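\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dat}{\mathfrak{S}}
\newcommand{\av}{\mathcal{M}_\delta}
\newcommand{\dis}{\mathcal{D}'}

\title[Weak rigidity of the Gauss-Codazzi-Ricci equations]{Weak Rigidity of the Gauss-Codazzi-Ricci Equations\\ and Isometric Immersions: the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak limits of solutions of the Gauss-Codazzi-Ricci (GCR) equations in arbitrary dimension and codimension, and find all exponents $1\le p\le\infty$ for which weak $L^p$ convergence preserves the equations. For general weak solutions this happens exactly when $p\ge2$. For smooth or square-integrable solutions it happens exactly when $p\ge 2$ or the codimension is one. In every codimension, weak $L^1$ convergence of square-integrable solutions preserves the Gauss equation almost everywhere, and preserves the whole system if the limit is square-integrable. The last statement allows weakly convergent metrics and errors tending to zero weakly in $L^1$. In place of the div-curl lemma, we pass to the limit in the holonomy of small squares. We also show that weak rigidity at $p=2$ is false for surfaces in the Minkowski space $\R^{3,1}$.
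\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour under weak convergence of the Gauss-Codazzi-Ricci (GCR) equations. These are the compatibility conditions that a second fundamental form $B$ and a normal connection $\nabla^E$ must satisfy in order to come from an isometric immersion of an $n$-dimensional Riemannian manifold into $\R^{n+k}$. They form a first-order system with quadratic nonlinearities and no definite type. The system is called \emph{weakly rigid} in $L^p$ if weak $L^p_\loc$ limits of solutions are again solutions. This property underlies the construction of immersions by approximation, and it is also of interest in nonlinear elasticity.

Weak rigidity for $p>2$ was proved with the div-curl lemma, locally by Chen-Slemrod-Wang \cite{CSW} and globally by Chen-Li \cite[Theorem 4.1]{CL18}. The latter paper also treats the case $(n,k,p)=(2,1,2)$, and metrics converging strongly in $W^{1,p}$ for $p>n$. For $p>2$, the theory was extended to semi-Riemannian manifolds in \cite{CL21}. Chen-Giron \cite{CG} considered general connections, and immersions for which only $B$ is bounded, for $p>2$ and, in codimension one, for $p=2$. The related problem of realizing a solution by an immersion was solved for $p>n$ by Mardare \cite{Mar} and Szopos \cite{Szo}, for $(n,k,p)=(2,1,2)$ by Litzinger \cite{Lit}, and in weak Morrey spaces by Li-Su \cite{LS}.

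For exact solutions at $p=2$, realization and weak rigidity in all dimensions were stated in a preprint of Li \cite{Li}. The argument given there uses the vanishing of the trace of a product of three antisymmetric matrices, which fails in $\so(3)$, and we do not rely on it. Both statements are true, and follow quickly from an earlier lemma of Auckly-Kapitanski \cite{AK} on flat $L^2$ connections; see \S5. We do not count them as new. Below $p=2$, Bai-Li-Su \cite{BLS} obtained a conditional result for surfaces in $\R^3$ and $p>4/3$, with a version in higher dimensions. They define the quadratic terms as distributions through the Hodge decomposition, and assume that the coexact parts are precompact in $L^{p'}$. Here the quadratic terms are always ordinary pointwise products, and no strong compactness of $(B,\nabla^E)$ is assumed.

In this paper, we settle the question for all $n\ge2$, $k\ge1$, and $1\le p\le\infty$. For smooth metrics the answer is as follows (Theorem \ref{thm:range}):
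\begin{center}
\smallskip
\begin{tabular}{l|c|c|c}
Sequences of & $p\ge2$ & $p<2$, $k=1$ & $p<2$, $k\ge2$\\ \hline
smooth or $L^2_\loc$ solutions & rigid & rigid & not rigid\\
arbitrary weak solutions & rigid & not rigid & not rigid
\end{tabular}
\smallskip
\end{center}
The positive entries come from Theorem \ref{thm:main}, which is our main result. It needs no uniform $L^2$ bound: if $L^2$ solutions converge weakly in $L^1$, and the limit lies in $L^2$, then the limit is a solution. The metrics may converge only weakly, and the equations may hold only up to errors tending to zero weakly in $L^1$. For a fixed metric, the Gauss equation holds almost everywhere in the limit even if the limit is not in $L^2$. What can go wrong in codimension $k\ge2$ is shown by smooth isometric immersions of one real-analytic disc into $\R^4$ whose normal curvature concentrates at a point.

Our method uses the compactness of the orthogonal group in an essential way. We show that the holonomy of a small square passes to the limit, and then recover the curvature from it. Some such input is necessary, because the Minkowski version of the equations has the same div-curl structure and is not weakly rigid in $L^2$ (Proposition \ref{prop:mink}). The non-abelian Stokes formula and the expansion of the holonomy are classical for smooth connections. Mollifying an $L^2$ connection and transporting along coordinate lines is an idea taken from \cite{AK}. Our almost-everywhere statement is a relative of the identity ${\rm Det}=\det$ of M\"uller \cite{Mul} and De Lellis-Ghiraldin \cite{DG}. For other forms of the Gauss equation at low regularity, see Newell-Nguyen \cite{NN}.

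The sections are arranged as follows. In \S2, we fix the notation and the notion of weak solution. In \S3, we prove a weak continuity theorem for the curvature of connections, which is applied to the GCR equations in \S4. In \S5, we discuss isometric immersions. In \S6, we construct the counterexamples for $p<2$. Finally, \S7 contains two counterexamples at $p=2$ and a question that we leave open.

\section{Geometric Notations, the GCR Equations and the Cartan Formalism}

\subsection{Notations}
Let $M$ be a smooth connected manifold of dimension $n\ge2$, let $E$ be a smooth real vector bundle of rank $k\ge1$ over $M$, and put $m=n+k$. Local function spaces are defined through smooth charts and trivializations. The index $\e$ runs through a sequence tending to $0$, and weak convergence in $L^\infty$ means weak-$*$ convergence. Matrices carry the operator norm. For a matrix-valued $1$-form $A=\sum A_i\,dx^i$, we write $|A|=\sum|A_i|$ and
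\[
F_A=dA+A\wedge A,\qquad (F_A)_{ij}=\p_iA_j-\p_jA_i+[A_i,A_j].
\]
Two elementary facts will be used repeatedly.

\begin{lemma}\label{lem:basic}
Let $Q$ be a bounded open subset of a Euclidean space.
\begin{enumerate}
\item[\rm(a)] If $u^\e\weak u$ in $L^1(Q)$, and $v^\e$ is uniformly bounded and converges to $v$ in measure, then $u^\e v^\e\weak uv$ in $L^1(Q)$.
\item[\rm(b)] If $u\in W^{1,2}\cap L^\infty(Q)$, and $\alpha\in L^2(Q)$ is a $1$-form with $d\alpha\in L^1(Q)$, then $d(u\alpha)=du\wedge\alpha+u\,d\alpha\in L^1(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\{u^\e\}$ is equi-integrable by the Dunford-Pettis theorem, so $u^\e(v^\e-v)\to0$ in $L^1$. In (b), apply the Leibniz rule to mollifications of $u$, which converge in $W^{1,2}_\loc$ and boundedly {\it a.e.}
\end{proof}

\subsection{The Gauss-Codazzi-Ricci Equations}
A \emph{datum} $\dat=(g,g^E,B,\nabla^E)$ consists of:
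\begin{itemize}
\item Riemannian metrics $g$ on $TM$ and $g^E$ on $E$, of class $W^{1,1}_\loc$, which are locally bounded together with their inverses;
\item a symmetric $E$-valued $2$-tensor $B\in L^1_\loc$;
\item a connection $\nabla^E$ on $E$, compatible with $g^E$, with $L^1_\loc$ coefficients.
\end{itemize}
It is an \emph{$L^p$ datum} if $g,g^E\in W^{1,p}_\loc$ and $B,\nabla^E\in L^p_\loc$.

In a chart over which $E$ is trivialized, let $\Gamma=(\Gamma^l_{ij}dx^i)$ be the $n\times n$ matrix of the Levi-Civita connection, and let $R=d\Gamma+\Gamma\wedge\Gamma$ be its curvature. Write $\nabla^E=d+\kappa$, let $b=(B^\alpha_{ij}dx^i)$, which is a $k\times n$ matrix of $1$-forms, and let $S=g^{-1}b^\top g^E$ be the shape operator. The Gauss, Codazzi, and Ricci \emph{residuals} are
\begin{equation}\label{eq:gcr}
\begin{aligned}
\mathcal G&=d\Gamma+(\Gamma\wedge\Gamma-S\wedge b),\\
\mathcal C&=db+(b\wedge\Gamma+\kappa\wedge b),\\
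\mathcal R&=d\kappa+(\kappa\wedge\kappa-b\wedge S).
\end{aligned}
\end{equation}
They are defined as distributions when the three expressions in parentheses, computed pointwise, are locally integrable. This is always so for $L^2$ data. We call $\dat$ a \emph{weak solution} of the GCR equations if the residuals are defined and vanish. These notions do not depend on the smooth chart or trivialization.

\subsection{The Cartan Formalism}
Set
\[
G=\begin{pmatrix}g&0\\0&g^E\end{pmatrix},\qquad
W=\begin{pmatrix}\Gamma&-S\\ b&\kappa\end{pmatrix},\qquad
\sigma=G^{1/2},\qquad A=\sigma W\sigma^{-1}-(d\sigma)\sigma^{-1}.
\]
Thus $d+W$ is a connection on $TM\oplus E$, and $A$ is its matrix in an orthonormal frame. The upper left block $\omega$ of $A$ depends only on $g$.

\begin{lemma}\label{lem:cartan}
For every datum, $A$ takes values in $\so(m)$. For an $L^2$ datum, $F_A\in L^1_\loc$ if and only if $\mathcal G,\mathcal C,\mathcal R\in L^1_\loc$, and in this case
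\begin{equation}\label{eq:FA}
F_A=\sigma F_W\sigma^{-1},\qquad F_W=\begin{pmatrix}\mathcal G&-g^{-1}\mathcal C^\top g^E\\ \mathcal C&\mathcal R\end{pmatrix}.
\end{equation}
If $g\in W^{1,2}_\loc$ and $R\in L^1_\loc$, then $d\omega+\omega\wedge\omega=g^{1/2}Rg^{-1/2}$.
\end{lemma}

\begin{proof}
Compatibility with the metrics reads $dG=GW+W^\top G$. Hence $\sigma(A+A^\top)\sigma=GW+W^\top G-d(\sigma^2)=0$.

For an $L^2$ datum, $\sigma^{\pm1}\in W^{1,2}_\loc\cap L^\infty_\loc$. If the residuals are locally integrable, then so are $d\Gamma$, $db$, $d\kappa$, and by Lemma \ref{lem:basic}(b) also $dS$ and $dA$. Conversely, if $dA\in L^1_\loc$, the same lemma applied to $W=\sigma^{-1}A\sigma+\sigma^{-1}d\sigma$ gives $dW\in L^1_\loc$. In either case the Leibniz rule is valid, so the usual computation gives $F_A=\sigma F_W\sigma^{-1}$. Three blocks of $F_W$ are \eqref{eq:gcr}. The fourth is found by differentiating $gS=b^\top g^E$, which gives $g(dS+\Gamma\wedge S+S\wedge\kappa)=\mathcal C^\top g^E$. The last assertion is the same computation with $(g,\Gamma)$ in place of $(G,W)$.
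\end{proof}

\section{Weak Continuity of Curvature via Holonomy}

This section provides the tool that replaces the div-curl lemma.

\begin{theorem}[Weak Continuity of Curvature]\label{thm:curv}
Let $U\subset\R^n$ be open, and let $A^\e\in L^2_\loc(U)$ be $\so(m)$-valued $1$-forms with $F_{A^\e}\in L^1_\loc(U)$. Suppose that
\[
A^\e\weak A\quad\text{and}\quad F_{A^\e}\weak F\qquad\text{in }L^1_\loc(U).
\]
\begin{enumerate}
\item[\rm(i)] If $A\in L^2_\loc(U)$, then $dA+A\wedge A=F$ in $\dis(U)$.
\item[\rm(ii)] In general, every scalar component of $dA$ that belongs to $L^1_\loc(U)$ is equal {\it a.e.}\ to the corresponding component of $F-A\wedge A$.
\end{enumerate}
\end{theorem}

It suffices to treat the $dx^1\wedge dx^2$ components. Fix cubes $Q'\Subset Q\Subset U$, and $\delta_0>0$ such that $x+se_i+te_j\in Q$ for all $x\in Q'$, all $i,j$, and $s,t\in[0,\delta_0]$.

\subsection{Parallel Transport along Coordinate Lines}
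Let $A\in L^1(Q)$ be $\so(m)$-valued. By Fubini's theorem, for {\it a.e.}\ $x$ the equation
\begin{equation}\label{eq:T}
T_i(x,s)=I+\int_0^sT_i(x,\tau)A_i(x+\tau e_i)\,d\tau
\end{equation}
has a unique absolutely continuous solution, for as long as the segment stays in $Q$. The solution is measurable in $(x,s)$, takes values in $SO(m)$, and satisfies
\begin{equation}\label{eq:TI}
|T_i(x,s)-I|\le\int_0^s|A_i(x+\tau e_i)|\,d\tau .
\end{equation}
If $A$ is smooth, then $T=T_i(x,s)$ also satisfies
\begin{equation}\label{eq:var}
(\p_jT)T^{-1}+A_j(x)-TA_j(x+se_i)T^{-1}=-\int_0^sT_i(x,\tau)\,(F_A)_{ij}(x+\tau e_i)\,T_i(x,\tau)^{-1}d\tau .
\end{equation}
Indeed, both sides vanish at $s=0$, and the $s$-derivative of the left-hand side is $T(\p_jA_i-\p_iA_j-[A_i,A_j])T^{-1}$, with $A$ evaluated at $x+se_i$.

\begin{lemma}\label{lem:T}
Let $A^\e$ be smooth and $\so(m)$-valued, with $A^\e\weak A$ in $L^1(Q)$ and $F_{A^\e}$ bounded in $L^1(Q)$. Then $T^\e_i(\cdot,s)\to T_i(\cdot,s)$ in $L^1(Q')$ for every $s\in[0,\delta_0]$.
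\end{lemma}

\begin{proof}
Since $T_i^\e$ is orthogonal, \eqref{eq:var} gives
\[
\|\p_jT^\e_i(\cdot,s)\|_{L^1(Q')}\le2\|A^\e\|_{L^1(Q)}+\delta_0\|(F_{A^\e})_{ij}\|_{L^1(Q)}.
\]
Also $|\p_sT_i^\e|=|A_i^\e(x+se_i)|$. By the Rellich lemma, $\{T_i^\e\}$ is precompact in $L^1(Q'\times(0,\delta_0))$, and $\{T_i^\e(\cdot,s)\}$ is precompact in $L^1(Q')$ for each $s$.

Let $\tilde T$ be the limit of a subsequence of $\{T^\e_i\}$. The functions $(x,\tau)\mapsto A_i^\e(x+\tau e_i)$ converge weakly in $L^1(Q'\times(0,\delta_0))$. By \eqref{eq:T} and Lemma \ref{lem:basic}(a), for every $s$,
\[
T_i^\e(x,s)\weak I+\int_0^s\tilde T(x,\tau)A_i(x+\tau e_i)\,d\tau\qquad\text{in }L^1(Q').
\]
The right-hand side is therefore a representative of $\tilde T$. It solves \eqref{eq:T} for {\it a.e.}\ $x$, so it equals $T_i$. Precompactness makes the convergence strong, and uniqueness of the limit extends it to the whole sequence.
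\end{proof}

\subsection{Two Formulas for the Holonomy of a Square}
For $0<\delta\le\delta_0$ and $x\in Q'$, define
\begin{align*}
H_\delta[A](x)&=T_1(x,\delta)\,T_2(x+\delta e_1,\delta)\,T_1(x+\delta e_2,\delta)^{-1}\,T_2(x,\delta)^{-1},\\
\av\phi(x)&=\delta^{-2}\int_0^\delta\!\!\int_0^\delta\phi(x+se_1+te_2)\,ds\,dt .
\end{align*}
The operator $\av$ is a convolution, so it acts on distributions. As $\delta\to0$, we have $\av\phi\to\phi$ in $\dis(Q')$, and in $L^1(Q')$ if $\phi\in L^1(Q)$. The first formula is an estimate which involves only the $L^1$ norm of $A$.

\begin{lemma}\label{lem:stokes}
Let $A$ be smooth and $\so(m)$-valued, and put $\Phi=(F_A)_{12}$. For every $K>0$,
\[
\big\|\delta^{-2}(H_\delta[A]-I)-\av\Phi\big\|_{L^1(Q')}\le2\int_{Q\cap\{|\Phi|>K\}}|\Phi|\,dx+6K\delta\|A\|_{L^1(Q)}.
\]
\end{lemma}

\begin{proof}
Write $x_t=x+te_2$ and
\[
X(t)=T_1(x,\delta)T_2(x+\delta e_1,t),\qquad Y(t)=T_1(x_t,\delta),\qquad Z(t)=T_2(x,t).
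\]
The product $XY^{-1}Z^{-1}$ equals $I$ at $t=0$ and $H_\delta[A](x)$ at $t=\delta$. Its derivative is
\[
-XY^{-1}\big[Y'Y^{-1}+A_2(x_t)-YA_2(x_t+\delta e_1)Y^{-1}\big]Z^{-1}.
\]
The bracket is the left-hand side of \eqref{eq:var} at the point $x_t$, with $(i,j,s)=(1,2,\delta)$. Hence
\[
H_\delta[A](x)-I=\int_0^\delta\!\!\int_0^\delta L_1\,\Phi(x+se_1+te_2)\,L_2\,ds\,dt,
\]
where $L_1=XY^{-1}T_1(x_t,s)$ and $L_2=T_1(x_t,s)^{-1}Z^{-1}$. Together, $L_1$ and $L_2$ have six orthogonal factors. By \eqref{eq:TI}, each factor lies within $\delta\|A\|_{L^1(Q)}$ of $I$ in $L^1(Q')$, for all $s,t\in[0,\delta]$. It remains to integrate the inequality
\[
|L_1\Phi L_2-\Phi|\le2|\Phi|\,\mathbf 1_{\{|\Phi|>K\}}+K\big(|L_1-I|+|L_2-I|\big).\qedhere
\]
\end{proof}

The second formula requires neither smoothness nor any control of the curvature.

\begin{lemma}\label{lem:exp}
Let $A\in L^1(Q)$ be $\so(m)$-valued. Then
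\[
\delta^{-2}(H_\delta[A]-I)=\av(dA)_{12}+N_\delta\qquad\text{in }\dis(Q'),
\]
where $\av(dA)_{12}$ and $N_\delta$ are integrable functions, and $N_\delta\to[A_1,A_2]$ in measure on $Q'$ as $\delta\to0$. If $A\in L^2(Q)$, this convergence holds in $L^1(Q')$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,4]\to\R^n$ run at unit speed through $0$, $e_1$, $e_1+e_2$, $e_2$, $0$ along straight segments. Set
\[
a_\delta(x,\tau)=\sum_iA_i(x+\delta\gamma(\tau))\,\gamma_i'(\tau),\qquad 0\le\delta\le\delta_0 .
\]
For {\it a.e.}\ $x$, we have $H_\delta[A](x)=P(4)$, where $P'=\delta Pa_\delta(x,\cdot)$ and $P(0)=I$. Iterating the integral equation once, we find
\[
\delta^{-2}(H_\delta[A]-I)=\delta^{-1}\!\int_0^4a_\delta\,d\tau+N_\delta,\qquad
N_\delta=\iint_{0<\tau<\tau'<4}P(\tau)a_\delta(\tau)a_\delta(\tau')\,d\tau\,d\tau'.
\]
The first term on the right equals $\av(dA)_{12}$. For smooth $A$ this is Green's formula, and the general case follows by density. In particular, both terms are integrable.

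By continuity of translations, $a_\delta\to a_0$ in $L^1(Q'\times(0,4))$. Every sequence $\delta\to0$ thus has a subsequence along which $a_\delta(x,\cdot)\to a_0(x,\cdot)$ in $L^1(0,4)$ for {\it a.e.}\ $x$. At such $x$, we have $P\to I$ uniformly, and so
\[
N_\delta(x)\to\iint_{\tau<\tau'}a_0(\tau)a_0(\tau')\,d\tau\,d\tau'=[A_1(x),A_2(x)].
\]
The last equality holds because $a_0$ takes the values $A_1,A_2,-A_1,-A_2$ on the four unit intervals. This proves convergence in measure.

Finally, $|N_\delta|\le2\int_0^4|a_\delta|^2d\tau$. If $A\in L^2(Q)$, this majorant converges in $L^1(Q')$, and Vitali's theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curv}}
The argument has three steps.

\smallskip
{\bf 1.} We may assume that each $A^\e$ is smooth near $\overline Q$. Indeed, let a subscript $\eta$ denote mollification. For fixed $\e$, since $A^\e\in L^2_\loc$,
\[
F_{A^\e_\eta}=(F_{A^\e})_\eta-(A^\e\wedge A^\e)_\eta+A^\e_\eta\wedge A^\e_\eta\longrightarrow F_{A^\e}\qquad\text{in }L^1(Q)\text{ as }\eta\to0 .
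\]
So we can choose $\eta=\eta(\e)$ such that $A^\e$ and $F_{A^\e}$ change by at most $\e$ in $L^1(Q)$.

\smallskip
{\bf 2.} Fix $\delta$. Lemma \ref{lem:T}, applied on $Q'$ and its translates, gives $H_\delta[A^\e]\to H_\delta[A]$ in $L^1(Q')$. Also $\av(F_{A^\e})_{12}\weak\av F_{12}$ in $L^1(Q')$. By Lemma \ref{lem:stokes} and weak lower semicontinuity of the norm,
\[
\big\|\delta^{-2}(H_\delta[A]-I)-\av F_{12}\big\|_{L^1(Q')}\le2\sup_\e\int_{Q\cap\{|(F_{A^\e})_{12}|>K\}}|(F_{A^\e})_{12}|\,dx+CK\delta .
\]
The supremum tends to $0$ as $K\to\infty$, by equi-integrability. Letting first $\delta\to0$ and then $K\to\infty$, we obtain
\[
\delta^{-2}(H_\delta[A]-I)\longrightarrow F_{12}\qquad\text{in }L^1(Q').
\]

\smallskip
{\bf 3.} By Step 2 and Lemma \ref{lem:exp},
\[
\av(dA)_{12}\longrightarrow F_{12}-[A_1,A_2]\qquad\text{in measure on }Q',
\]
and the convergence holds in $L^1(Q')$ if $A\in L^2(Q)$. On the other hand, $\av(dA)_{12}\to(dA)_{12}$ in $\dis(Q')$, which proves (i). If an entry of $(dA)_{12}$ is integrable, its averages converge to it in $L^1(Q')$, which proves (ii). \qed

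\section{Global Weak Rigidity of the Gauss-Codazzi-Ricci Equations}

\subsection{Weak Rigidity Theorems}
We can now state the main theorem. Here $p'=p/(p-1)$.

\begin{theorem}[Global Weak Rigidity]\label{thm:main}
Let $\dat^\e$ be $L^2$ data, and let $\dat$ be a datum, such that
\begin{enumerate}
\item[\rm(H1)] $G^\e$ and $(G^\e)^{-1}$ are bounded in $L^\infty_\loc$, $G^\e\weak G$ in $W^{1,1}_\loc$, and $(B^\e,\nabla^{E,\e})\weak(B,\nabla^E)$ in $L^1_\loc${\rm;}
\item[\rm(H2)] the residuals $\mathcal G^\e,\mathcal C^\e,\mathcal R^\e$ are locally integrable and tend to $0$ weakly in $L^1_\loc$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[\rm(i)] If $\dat$ is an $L^2$ datum, it is a weak solution of the GCR equations.
\item[\rm(ii)] If $g^\e=g$ for all $\e$, then $R\in L^1_\loc$, and the Gauss equation $S\wedge b=R$ holds {\it a.e.}
\item[\rm(iii)] Let $k=1$ and $1\le p\le2$. If $G^\e=G\in W^{1,p'}_\loc$ for all $\e$, and $B^\e\weak B$ in $L^p_\loc$, then $\dat$ is a weak solution.
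\item[\rm(iv)] If $G$ is smooth, then $\dat$ is a weak solution if and only if $db$ and $d\kappa$ are locally integrable.
\end{enumerate}
\end{theorem}

In particular, suppose that $\nabla G^\e$, $B^\e$, $\nabla^{E,\e}$ are bounded in $L^2_\loc$, that $(G^\e)^{\pm1}$ are bounded in $L^\infty_\loc$, and that (H2) holds. Then a subsequence converges weakly to an $L^2$ datum, since compatibility passes to the limit by Lemma \ref{lem:basic}(a). By (i), this limit is a weak solution. With the metrics fixed, the residuals zero, and the bounds in $L^p_\loc$ for some $p>2$, this is \cite[Theorem 4.1]{CL18}, where we understand a Riemannian metric to be locally bounded and uniformly positive.

\begin{theorem}[The Range of Exponents]\label{thm:range}
Fix $n\ge2$, $k\ge1$, and $1\le p\le\infty$. Consider all $(M,E)$ with fixed smooth metrics, and sequences $(B^\e,\nabla^{E,\e})$ of weak solutions that converge weakly in $L^p_\loc$.
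\begin{enumerate}
\item[\rm(a)] The limit is always a weak solution if and only if $p\ge2$.
\item[\rm(b)] Restrict to sequences of smooth solutions, or to sequences of $L^2_\loc$ solutions. Then the limit is always a weak solution if and only if $p\ge2$ or $k=1$.
\end{enumerate}
\end{theorem}

The ``if'' parts follow from Theorem \ref{thm:main}(i) and (iii). The ``only if'' parts are proved in \S6.

\subsection{Proof of Theorem \ref{thm:main}}
All four assertions are local, so we work in one trivializing chart. There are four steps.

\smallskip
{\bf 1.} By (H1) and the Rellich lemma, $G^\e\to G$ in measure locally, with values in a compact set of positive matrices. The entries of $W^\e$ and $A^\e$ are linear in $(\nabla G^\e,B^\e,\kappa^\e)$, with coefficients that are smooth functions of $G^\e$. Hence $W^\e\weak W$ and $A^\e\weak A$ in $L^1_\loc$, by Lemma \ref{lem:basic}(a). In the same way, (H2) and \eqref{eq:FA} give $F_{A^\e}\weak0$ in $L^1_\loc$. So Theorem \ref{thm:curv} applies with $F=0$. If $\dat$ is an $L^2$ datum, then $F_A=0$, and (i) follows from Lemma \ref{lem:cartan}.

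\smallskip
{\bf 2.} Suppose that $g^\e=g$. Then $g\in W^{1,2}_\loc$, and $R=\mathcal G^\e+S^\e\wedge b^\e\in L^1_\loc$. By Lemma \ref{lem:cartan}, $d\omega=g^{1/2}Rg^{-1/2}-\omega\wedge\omega\in L^1_\loc$. The upper left block of $A\wedge A$ is $\omega\wedge\omega-g^{1/2}(S\wedge b)g^{-1/2}$. Theorem \ref{thm:curv}(ii), applied to this block, gives $g^{1/2}(R-S\wedge b)g^{-1/2}=0$ {\it a.e.} This is (ii).

\smallskip
{\bf 3.} Under the assumptions of (iii), compatibility forces $\kappa^\e=\kappa=\frac12d\log g^E$. Thus $d\kappa=0$. Since $k=1$, we also have $\kappa\wedge\kappa=0$ and $b\wedge S=g^E\sum g^{jl}b_j\wedge b_l=0$ pointwise. So $\mathcal R=0$. The residual $\mathcal C^\e$ is linear in $b^\e$, with fixed coefficients $\Gamma,\kappa\in L^{p'}_\loc$, so $\mathcal C=\lim\mathcal C^\e=0$. By (ii), $S\wedge b=R$ is locally integrable and $\mathcal G=0$.

\smallskip
{\bf 4.} Let $G$ be smooth. If $\dat$ is a weak solution, then $db,d\kappa\in L^1_\loc$ by \eqref{eq:gcr}. Conversely, these conditions imply $dA\in L^1_\loc$. Theorem \ref{thm:curv}(ii) then gives $A\wedge A=-dA\in L^1_\loc$. Since $\sigma$ is smooth, it follows that $W\wedge W\in L^1_\loc$ and $F_W=0$. This is (iv). \qed

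\section{Isometric Immersions and the GCR Equations with Lower Regularity}

A \emph{realization} of a datum is a map $f\in W^{2,1}_\loc(M;\R^m)$, together with a bundle map $\iota:E\to\R^m$ of class $W^{1,1}_\loc$, such that $\Psi=(df,\iota)$ satisfies
\begin{equation}\label{eq:real}
\Psi^\top\Psi=G,\qquad d\Psi=\Psi W\qquad\text{{\it a.e.}}
\end{equation}
The first equation says that $f$ is isometric and that $\iota$ identifies $E$ with its normal bundle. The second consists of the Gauss and Weingarten formulas. A realization of an $L^p$ datum automatically has $f\in W^{2,p}_\loc\cap W^{1,\infty}_\loc$. We use the following result.

\begin{lemma}[Auckly-Kapitanski {\cite[Lemma 3]{AK}}]\label{lem:AK}
Let $A\in L^2(Q)$ be an $\so(m)$-valued $1$-form on a cube $Q\subset\R^n$, with $dA+A\wedge A=0$ in $\dis(Q)$. Then $A=P^{-1}dP$ for some $P\in W^{1,2}(Q;SO(m))$.
\end{lemma}

It yields the next statement, which is \cite[Theorem 5.2]{CL18} with $p>n$ lowered to $p=2$, as asserted in \cite{Li}. We include the deduction so that it can be compared with \S6.

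\begin{theorem}\label{thm:real}
An $L^2$ datum on a simply-connected manifold is a weak solution if and only if it has a realization. The realization is unique up to Euclidean motions.
\end{theorem}

\begin{proof}
If \eqref{eq:real} holds, then $\Psi^{\pm1}\in W^{1,2}_\loc\cap L^\infty_\loc$ and $W=\Psi^{-1}d\Psi$. So $F_W=0$ by Lemma \ref{lem:basic}(b).

Conversely, for a weak solution, Lemmas \ref{lem:cartan} and \ref{lem:AK} give $P$ on each coordinate cube, and $\Psi=P\sigma$ solves \eqref{eq:real} there. Two solutions of \eqref{eq:real} on a connected open set satisfy $d(\Psi_1\Psi_2^{-1})=0$, so they differ by a constant orthogonal matrix. As $M$ is simply-connected, the local solutions continue to a global one, which is unique up to $O(m)$. The $\R^m$-valued $1$-form $\Psi|_{TM}$ is closed, because $\Gamma^l_{ij}$ and $B_{ij}$ are symmetric in $(i,j)$. It is therefore the differential of a map $f$, unique up to translation.
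\end{proof}

Unlike the equations, realizability is always preserved in the limit.

\begin{proposition}\label{prop:imm}
Let $\dat^\e$ and $\dat$ be data satisfying {\rm(H1)}. If each $\dat^\e$ has a realization $(f^\e,\iota^\e)$, then, after translations, a subsequence converges weakly in $W^{2,1}_\loc\times W^{1,1}_\loc$ to a realization of $\dat$.
\end{proposition}

\begin{proof}
By \eqref{eq:real}, $\Psi^\e$ is bounded in $L^\infty_\loc\cap W^{1,1}_\loc$, so a subsequence converges boundedly {\it a.e.}\ to some $\Psi$. Since $W^\e\weak W$, Lemma \ref{lem:basic}(a) gives $d\Psi^\e=\Psi^\e W^\e\weak\Psi W$ in $L^1_\loc$. Thus \eqref{eq:real} passes to the limit.
\end{proof}

\section{The Range $p<2$}

We now complete the proof of Theorem \ref{thm:range}. It is enough to give examples with $n=2$, and with $k=1$ for part (a) and $k=2$ for part (b). The other cases follow by taking the product with $\R^{n-2}$ and adding flat normal directions in which $B$ vanishes.

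\subsection{Arbitrary Weak Solutions}
Part (a) is a consequence of the cavitation example of Ball-Murat \cite{BM}. Let $U=(0,1)^2$ be flat. By the Vitali covering theorem, there are disjoint open discs
\begin{equation}\label{eq:discs}
D_j=D(z_j,\rho_j)\subset U,\qquad\rho_j\le\e,\qquad\textstyle\sum_j\pi\rho_j^2=1 .
\end{equation}
Set $v^\e(x)=z_j+\rho_j(x-z_j)/|x-z_j|$ on $D_j$. For $1\le p<2$, we have $v^\e-{\rm id}\in W^{1,p}_0(D_j)$ and $\int_{D_j}|\nabla v^\e|^p=2\pi\rho_j^2/(2-p)$. Summing over $j$ shows that $v^\e$ is bounded in $W^{1,p}(U)$. Moreover, $|v^\e-{\rm id}|\le\e$.

The matrix $B^\e=\nabla v^\e$ is symmetric, has curl-free rows, and has rank one {\it a.e.} So it is a weak solution with $k=1$. However, $B^\e\weak I$ in $L^p$ for every $p<2$, and the identity matrix violates the Gauss equation of the flat metric.

\subsection{Smooth Solutions in Codimension Two}

\begin{theorem}\label{thm:twist}
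There are a real-analytic metric $g$ on a disc $U\subset\R^2$ and smooth isometric immersions $f^\e:(U,g)\to\R^4$, with smooth orthonormal normal frames, such that $|B^\e|+|\kappa^\e|\le C/|x|$ and $(B^\e,\kappa^\e)$ converges strongly in $L^p(U)$ for every $p<2$, while the limit does not satisfy the Ricci equation.
\end{theorem}

\begin{proof}
The construction takes five steps. Let $U=\{|x|<\frac18\}$, with polar coordinates $(r,\theta)$. A dot denotes $\p_t$, where $t=\log r$. Constants $C$ do not depend on $\e$.

\smallskip
{\bf 1.} \emph{The metric.} For $0<u\le\frac14$ and $0\le\mu\le2$, put
\[
q(u,\mu)=1+2\mu-\frac{(1+\mu)^2}{4}-\frac{u^2\mu^2}{1-u^2}.
\]
On this range, $\p_\mu q\ge\frac12-\frac4{15}>0$. Also $q(u,0)=\frac34$ and $q(u,1)\le2$, and the function $u^2q(u,1)=2u^2-u^4/(1-u^2)$ is increasing. Consequently, for $0<r\le\frac18$,
\begin{equation}\label{eq:q}
u^2q(u,\mu)\ge r^2q(r,1)\qquad\text{if either $u\ge r$ and $\mu\ge1$, or $u\ge2r$.}
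\end{equation}
Define
\[
g=\lambda(r)\,dr^2+r^2d\theta^2,\qquad\lambda=1-r^2q(r,1)+r^6 .
\]
Since $\lambda$ is a positive analytic function of $r^2$ with $\lambda(0)=1$, this is a real-analytic metric on $U$.

\smallskip
{\bf 2.} \emph{Equivariant immersions.} Let $u=u(r)$ be a smooth function on $(0,\frac18]$ with values in $(0,\frac14]$. Suppose that $\mu=\dot u/u$ lies in $[0,2]$, and that one of the alternatives in \eqref{eq:q} holds at each $r$. Then
\[
\Theta:=u^2q(u,\mu)-r^2q(r,1)+r^6\qquad\text{satisfies}\qquad r^6\le\Theta\le Cu^2 .
\]
Define $\alpha(r)$ and $\beta(r)$ by $\alpha(\frac18)=\beta(\frac18)=0$ and
\[
\dot\alpha=-\frac{u\sqrt\Theta}{\sqrt{1-u^2}},\qquad\dot\beta=\frac{2\sqrt{(1-u^2)\Theta}}{u}.
\]
Both derivatives are bounded. Identifying $\R^4$ with $\C^2$, set
\begin{equation}\label{eq:f}
f=\Big(r\sqrt{1-u^2}\,e^{i(\theta+\alpha)},\ \tfrac12ru\,e^{i(2\theta+\beta)}\Big).
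\end{equation}
Differentiation gives
\begin{equation}\label{eq:df}
\begin{aligned}
r^{-1}f_\theta&=\Big(i\sqrt{1-u^2}\,e^{i(\theta+\alpha)},\ iu\,e^{i(2\theta+\beta)}\Big),\\
f_r&=\Big(\Big[\frac{1-(1+\mu)u^2}{\sqrt{1-u^2}}-iu\sqrt\Theta\Big]e^{i(\theta+\alpha)},\
\Big[\frac{(1+\mu)u}{2}+i\sqrt{(1-u^2)\Theta}\Big]e^{i(2\theta+\beta)}\Big).
\end{aligned}
\end{equation}
Hence $|f_\theta|^2=r^2$, $\langle f_r,f_\theta\rangle=0$, and $|f_r|^2=1-u^2q(u,\mu)+\Theta=\lambda$. So $f$ is an isometric immersion of $(U\setminus\{0\},g)$.

\smallskip
{\bf 3.} \emph{The profiles.} Let $f^0$ be the map \eqref{eq:f} with $u\equiv\frac14$. For $\e\le\frac1{64}$, consider the piecewise linear function
\[
t\longmapsto\log\min\Big\{\frac14,\ \max\Big\{r,\frac{r^2}{4\e^2}\Big\}\Big\}.
\]
Its slopes are $1,2,0$, with corners at $r=4\e^2$ and $r=\e$. Let $\log u^\e$ be its convolution in $t$ with a fixed even mollifier supported in $(-\log2,\log2)$. Then:
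\begin{itemize}
\item $u^\e=r$ for $r\le2\e^2$, and $u^\e=\frac14$ for $r\ge2\e$;
\item $0\le\mu\le2$, and each $t$-derivative of $\mu$ is bounded uniformly in $\e$;
\item for $r\le\e/2$, we have $\mu\ge1$, and hence $u^\e\ge r$;
\item for $r\ge\e/2$, we have $u^\e\ge2r$, since $u^\e$ is nondecreasing and $u^\e(\e/2)=\frac1{16}\ge4\e$.
\end{itemize}
Step 2 thus produces maps $f^\e$, with $f^\e=f^0$ for $r\ge2\e$.

Near the origin, $\Theta=r^6$, so that $\alpha_r=-r^3/\sqrt{1-r^2}$ and $\beta_r=2r\sqrt{1-r^2}$. Hence $\alpha$ and $\beta$ are analytic in $r^2$ there. With $z=re^{i\theta}$, we have $f^\e=(\sqrt{1-r^2}\,e^{i\alpha}z,\frac12e^{i\beta}z^2)$ near the origin. So $f^\e$ is a smooth isometric immersion of all of $U$.

\smallskip
{\bf 4.} \emph{Uniform bounds.} We have $0<\Theta\le C$ and $|\ddot\Theta|\le C$. For $t\le\log\frac18-1$ and $|s|\le1$, Taylor's formula gives $0\le\Theta+s\dot\Theta+Cs^2$. Choosing $s=\pm c\sqrt\Theta$ with $c$ small, we get $|\dot\Theta|\le C\sqrt\Theta$. For the remaining $t$, the same bound follows from $\Theta\ge r^6$. Therefore the right-hand sides of \eqref{eq:df} have bounded derivatives in $t$ and $\theta$, and
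\[
|\nabla f^\e|\le C,\qquad|\nabla^2f^\e|\le C/r .
\]

By \eqref{eq:df}, the first complex component of $f^\e$ has Jacobian $1-(1+\mu)u^2\ge\frac{13}{16}$. So the tangent planes are graphs over $\C\times\{0\}$, with uniformly bounded slopes. Project $(0,1)$ and $(0,i)$ onto the normal plane and apply the Gram-Schmidt process. This gives an orthonormal normal frame $(\nu_1,\nu_2)$ that is a smooth function of $\nabla f^\e$, with bounded derivative. In this frame $|B^\e|+|\kappa^\e|\le C/r$, and for $r\ge2\e$ these quantities coincide with those of $f^0$. They therefore converge to those of $f^0$ in $L^p(U)$ for every $p<2$.

\smallskip
{\bf 5.} \emph{The defect.} We compute the circulation of $\kappa_0=\langle d\nu_1,\nu_2\rangle$ for $f=f^0$. Let
\[
\Lambda(z_1,z_2)=(iz_1,2iz_2),\qquad\Lambda^\star(z_1,z_2)=(2iz_1,iz_2).
\]
Then $f(r,\theta)=e^{\theta\Lambda}f(r,0)$, so $n_a=e^{\theta\Lambda}\nu_a(r,0)$, $a=1,2$, is another normal frame. The vector $n_1$ is the normalized normal projection of $(0,e^{2i\theta})$. It thus makes two positive turns relative to $(\nu_1,\nu_2)$ as $\theta$ runs through $[0,2\pi]$. Hence
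\[
\oint_{|x|=r}\kappa_0=2\pi\langle\Lambda n_1,n_2\rangle-4\pi .
\]
Put $\tau_1=f_r/\sqrt\lambda$ and $\tau_2=\Lambda f/r$. The orthonormal basis $(\tau_1,\tau_2,n_1,n_2)$ is positively oriented, and the $2$-forms $\langle\Lambda\cdot,\cdot\rangle$ and $\langle\Lambda^\star\cdot,\cdot\rangle$ are Hodge duals of each other. Since $|f|^2=\frac{61}{64}r^2$, it follows that
\[
\langle\Lambda n_1,n_2\rangle=\langle\Lambda^\star\tau_1,\tau_2\rangle=\frac{2\langle f_r,f\rangle}{r\sqrt\lambda}=\frac{61}{32\sqrt\lambda}.
\]
Therefore,
\begin{equation}\label{eq:defect}
\lim_{r\to0}\oint_{|x|=r}\kappa_0=-\frac{3\pi}{16}.
\end{equation}
If the Ricci equation held in the weak sense, $d\kappa_0$ would be locally integrable. The limit \eqref{eq:defect} would then vanish by Stokes' formula, a contradiction.
\end{proof}

\begin{remark}
A rotation of the normal frame of class $W^{1,1}$ changes the circulation on {\it a.e.}\ circle by a multiple of $2\pi$, so it cannot remove the defect \eqref{eq:defect}. Also, both implications of Theorem \ref{thm:real} fail for $p<2$. The limit in Theorem \ref{thm:twist} is realized by $f^0$ but is not a weak solution. The weak solutions in \S{\rm6.1} are not all realizable, since otherwise $B=I$ would be realizable by Proposition \ref{prop:imm}, and hence a solution.
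\end{remark}

\section{Further Results and Remarks: the Critical Case $p=2$}

We show that Theorem \ref{thm:main}(i) needs both the equi-integrability in (H2) and the positivity of the metrics, even for sequences bounded in $L^2$. Both examples come from one construction, in the spirit of the perforated domains of Cioranescu-Murat \cite{CM}.

Regard $U=(0,1)^2$ as a subset of $\C$, write $\bar\p=\p/\p\bar z$, and take the discs \eqref{eq:discs}. On $D_j$, put $w=z-z_j$, $t=\log(\rho_j/|w|)$, and
\[
h^\e=\log(1+\rho_j^2t),\qquad\chi^\e=e^{-h^\e}\Big(\frac{\rho_j^2}{w}-\bar w\Big).
\]

\begin{lemma}\label{lem:holes}
We have $h^\e\weak0$ in $W^{1,2}(U)$, $\chi^\e\weak0$ in $L^2(U)$, and $|\chi^\e|^2\to2$ in $\dis(U)$. Moreover,
\begin{equation}\label{eq:chi}
\bar\p\chi^\e=-\chi^\e\,\bar\p h^\e-e^{-h^\e}\qquad\text{in }\dis(U).
\end{equation}
\end{lemma}

\begin{proof}
The area element on $D_j$ is $|w|^2\,dt\,d\theta$, so
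\begin{align*}
\int_{D_j}|\nabla h^\e|^2&=2\pi\int_0^\infty\frac{\rho_j^4\,dt}{(1+\rho_j^2t)^2}=2\pi\rho_j^2,\\
\int_{D_j}|\chi^\e|^2&=2\pi\int_0^\infty\frac{\rho_j^4(1-e^{-2t})^2\,dt}{(1+\rho_j^2t)^2}=2|D_j|\big(1+O(\e^2)\big).
\end{align*}
Also $h^\e\in W^{1,2}_0(D_j)$, $\int_{D_j}h^\e\le\e^2|D_j|$, and $\int_{D_j}|\chi^\e|\le2\e|D_j|$. Summing over $j$ gives the three convergences.

Equation \eqref{eq:chi} holds classically in $D_j\setminus\{z_j\}$. When we differentiate $\chi^\e\mathbf 1_{D_j}$, no term arises on $\p D_j$, where $\chi^\e=0$. None arises at $z_j$ either, because $\int_{|w|=s}|\chi^\e|\le2\pi\rho_j^2/(1+\rho_j^2\log(\rho_j/s))\to0$ as $s\to0$. Summing over $j$ in $L^1(U)$ proves \eqref{eq:chi}.
\end{proof}

For a complex function $\phi$, let $\Sigma[\phi]={\rm Re}(\phi\,dz^2)$. This is a symmetric trace-free tensor with determinant $-|\phi|^2$. Its rows $\Sigma_1,\Sigma_2$, viewed as $1$-forms, satisfy $\Sigma_1-i\Sigma_2=\phi\,dz$.

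\subsection{Errors That Are Not Equi-Integrable}

\begin{proposition}\label{prop:err}
For the flat metric on $U$ and $k=1$, there is a sequence $B^\e\weak\sqrt2\,I$ in $L^2$ whose residuals are bounded in $L^1$ and tend to $0$ in $W^{-1,r}_\loc$ for every $1<r<2$. The limit is not a solution.
\end{proposition}

\begin{proof}
Take $B^\e=\sqrt2\,I+\Sigma[\chi^\e]$. The Gauss residual is given by $\det B^\e=2-|\chi^\e|^2$, and the Codazzi residual by $\bar\p\chi^\e$. By Lemma \ref{lem:holes}, both are bounded in $L^1$ and tend to $0$ in $\dis$. In two dimensions, $L^1$ embeds compactly into $W^{-1,r}_\loc$ for $1<r<2$. Finally, $\det(\sqrt2\,I)\ne0$.
\end{proof}

\subsection{Surfaces in Minkowski Space}
The residuals \eqref{eq:gcr} also make sense when $g^E$ is indefinite. For $n=2$ and $g^E$ of signature $(1,1)$, their vanishing gives the GCR equations of spacelike surfaces in $\R^{3,1}$. These are weakly rigid for $p>2$ by \cite{CL21}, and that range turns out to be optimal.

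\begin{proposition}\label{prop:mink}
For the flat metric on $U$, there is a sequence of $L^2$ weak solutions of the GCR equations in $\R^{3,1}$ that converges weakly in $L^2$ to a limit violating the Codazzi equation.
\end{proposition}

\begin{proof}
Let $\phi^\e=\chi^\e+e^{-h^\e}\bar z$. By Lemma \ref{lem:holes}, $\phi^\e\weak\bar z$ in $L^2$ and $\bar\p\phi^\e+\phi^\e\,\bar\p h^\e=0$. With $\Sigma=\Sigma[\phi^\e]$, set
\[
g^E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\kappa^\e=\begin{pmatrix}dh^\e&0\\0&-dh^\e\end{pmatrix},\qquad
b^\e=\begin{pmatrix}\Sigma_1&\Sigma_2\\0&0\end{pmatrix},\qquad
S^\e=\begin{pmatrix}0&\Sigma_1\\0&\Sigma_2\end{pmatrix}.
\]
The connection $d+\kappa^\e$ is compatible with $g^E$. Each of $S^\e\wedge b^\e$, $b^\e\wedge S^\e$, $d\kappa^\e$, and $\kappa^\e\wedge\kappa^\e$ vanishes, so the Gauss and Ricci equations hold. The Codazzi equation is equivalent to
\[
d(\phi^\e dz)+dh^\e\wedge\phi^\e dz=(\bar\p\phi^\e+\phi^\e\,\bar\p h^\e)\,d\bar z\wedge dz=0,
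\]
which holds as well. In the limit, $\kappa=0$ and $\phi=\bar z$, and $\bar\p\bar z=1\ne0$.
\end{proof}

We close with the question that remains. For $p>2$, the errors in \cite[Remark 4.1]{CL18} may tend to zero in any space $W^{-1,r}_\loc$ with $r>1$. At $p=2$, Theorem \ref{thm:main} allows errors that tend to zero weakly in $L^1_\loc$, and Proposition \ref{prop:err} excludes $W^{-1,r}_\loc$ for $r<2$. We have not decided, in general dimension, whether errors tending to zero in $W^{-1,r}_\loc$ with $r\ge2$ are admissible at $p=2$.

\end{document}
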